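\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\RR}{\mathcal R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
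\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the semianalytic points of $p$-adic subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two theorems of W. Paw\l ucki hold over every finite extension $K$ of $\Q_p$:\\
I) The points where a $K$-analytic map is not regular in the sense of Gabrielov form an analytic set.\\
II) The points where a subanalytic set $X$ fails to be semianalytic, or fails to be Nash, form a subanalytic set of dimension at most $\dim(X)-2$.\\
Over the reals, a connectedness argument reduces the semianalytic case to the Nash case. This reduction is false over $K$. We replace it by a selection theorem, proved by means of valuations and arcs.
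\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$. This paper establishes over $K$ the two theorems which Paw\l ucki \cite{Pa90,Pa92} proved in the archimedean case:

\smallskip\noindent
I) the failure of Gabrielov regularity is an analytic condition on the point (Theorem \ref{thm:I});

\smallskip\noindent
II) the failure of a subanalytic set to be semianalytic, or to be Nash, is a subanalytic condition on the point, of codimension at least two (Theorem \ref{thm:II}).

\smallskip
Over $\R$, the second statement settled a problem of Hironaka and \L ojasiewicz. The $p$-adic theory was founded by Denef and van den Dries \cite{DvdD88}. They proved the complement and uniformization theorems, and showed that subanalytic subsets of the plane are semianalytic. Smooth points were later studied by Robinson \cite{Ro93}, and closures of semianalytic sets by Liu \cite{Li97}. Belotto da Silva, Curmi and Rond \cite{BCR23} found short proofs of Paw\l ucki's theorems, and suggested that some of their results might extend to the $p$-adic case. To our knowledge, neither I) nor II) was known over $K$.

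\medskip
Let $L$ be a field of characteristic zero and let $\psi\in L\lb\vb\rb^n$ vanish at the origin. It defines a morphism $\psi^*:L\lb\x\rb\to L\lb\vb\rb$. The \emph{generic rank} of $\psi$ is the rank of its Jacobian matrix, and its \emph{formal rank} is $\dim L\lb\x\rb/\Ker(\psi^*)$. The first is at most the second, and $\psi$ is \emph{regular} when they agree. For an analytic map $\Phi$, let $\RR(\Phi)$ be the set of points $a$ such that the Taylor series of $\Phi-\Phi(a)$ at $a$ is regular.

\begin{theorem}\label{thm:I}
Let $\Phi:M\to N$ be an analytic map between $K$-analytic manifolds. Then $M\setminus\RR(\Phi)$ is a nowhere dense analytic subset of $M$.
\end{theorem}

We prove this in \S\ref{sec:I}. As in \cite{BCR23}, the main input is the rank theorem for Eisenstein power series of \cite{BCR22}.

\medskip
Let $P_N$ be the set of nonzero $N$-th powers. A set $X\subset M$ is \emph{semianalytic at} $b\in M$ if, near $b$, it is a Boolean combination of sets $\{f\in P_N\}$ with $f$ analytic. Subanalytic sets are, locally, the projections of relatively compact semianalytic sets. For a subanalytic set $X$, let $\Sigma^{(d)}$ be the closure of the set of points of $X$ where its local dimension is $d$. We say that $X$ is \emph{Nash at} $b$ if, for every $d$, the germ of $\Sigma^{(d)}$ at $b$ lies in a semianalytic germ of dimension at most $d$. We write $\SA(X)\subset\NN(X)$ for the sets of points of $M$ at which $X$ is semianalytic, respectively Nash. Our main result is the following.

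\begin{theorem}\label{thm:II}
Let $X$ be a subanalytic subset of a $K$-analytic manifold $M$. Then
\begin{itemize}
\item[i)] $\SA(X)$ and $\NN(X)$ are subanalytic;
\item[ii)] their complements in $M$ are empty or have dimension at most $\dim(X)-2$.
\end{itemize}
\end{theorem}

The bound is sharp, by Example \ref{ex}. The statement about $\SA(X)$ in i) holds in a relative form. We say that $Y\subset M\times K^m$ is \emph{semianalytic over} $b\in M$ if, for some neighbourhood $U$ of $b$, the set $Y\cap(U\times K^m)$ is a Boolean combination of sets $\{f\in P_N\}$ with $f\in\OO(U)[y_1,\dots,y_m]$. These points $b$ form an open set $\SA(Y)\subset M$.

\begin{theorem}\label{thm:rel}
If $Y\subset K^n\times K^m$ is globally subanalytic, then so is $\SA(Y)\subset K^n$.
\end{theorem}

This theorem and its proof also locate the semialgebraic sets among the subanalytic ones.

\begin{corollary}\label{cor:alg}
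Let $X\subset K^n$ be globally subanalytic.
\begin{itemize}
\item[i)] The set of points near which $X$ is semialgebraic is globally subanalytic.
\item[ii)] $X$ is semialgebraic if and only if every nowhere dense set definable in $(K,+,\cdot,X)$ lies in an algebraic hypersurface.
\end{itemize}
\end{corollary}

The proofs are in \S\ref{sec:II}, and the main difficulty concerns $\SA(X)$. Over $\R$, an open subanalytic set is a union of connected components of the complement of its frontier, so it is semianalytic wherever its frontier is. An induction of this kind deduces the semianalytic case from the Nash case, see \cite[p.~200]{BM87} and \cite[\S5]{BCR23}. Over $K$ there are open subanalytic sets whose frontier is a hyperplane and which are not semianalytic (Example \ref{ex}). The reason is that a family of small balls can carry a transcendental function, through its centres, although the graph of this function is not part of any boundary.

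We therefore have to show that the balls occurring in $X$ have centres which satisfy analytic equations, and that these equations vary subanalytically with the base point. This is done in Proposition \ref{prop:key}, whose proof is postponed to \S\ref{sec:key}. We expand a centre along a valuation of rank one and recover its coefficients as limits along arcs. The coefficients live on a space of smaller dimension, which permits an induction. The tame extensions used there are modelled on the o-minimal ones of Marker and Steinhorn \cite{MS94} and of van den Dries and Lewenberg \cite{DL95}.

\section{Preliminaries in $p$-adic subanalytic geometry}

\subsection{Subanalytic sets}
Let $R$ be the valuation ring of $K$, and let $K\langle\ub\rangle$ be the Tate algebra in $\ub=(u_1,\dots,u_l)$. We consider the field $K$ with a symbol for each element of each $K\langle\ub\rangle$, read as a function on $R^l$ extended by zero. The \emph{definable} sets of this structure are the globally subanalytic sets, and subanalytic sets are those which are locally definable in charts \cite{DvdD88}. A \emph{model} is an elementary extension of this structure. Inequalities $|a|\le|b|$ make sense in every model, and tuples carry the maximum norm. Definable closure is denoted by $\dcl$.

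\emph{Semialgebraic} means definable in the language of fields. We use freely the theory of $p$-adically closed fields \cite{Ma76,PR84,vdD84}. In particular, semialgebraic sets are Boolean combinations of sets $\{f\in P_N\}$ with $f$ a polynomial. The relative algebraic closure in a model of a subfield containing $K$ is an elementary subfield, and its elements are values of semialgebraic functions at points of that subfield.

We also need the following facts. They hold over every finite extension of $\Q_p$, see \cite[(3.31)]{DvdD88} and \cite{Cl04}.

\begin{itemize}
\item[(P1)] \cite{DvdD88,HM97} Definable families have definable choice functions. Definable functions are analytic outside a nowhere dense definable set, and definable sets with empty interior are nowhere dense. The dimension of the image of a definable analytic map is its maximal rank, so Sard's theorem holds. Definable closure is a pregeometry, and a definable set containing an independent tuple contains it in its interior.
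\item[(P2)] \cite{DHM99,Cl04} Let $k$ be a model. A $k$-definable subset of $k$ is a finite union of cells
\[
\{z:\ |\alpha|<|z-c|<|\beta|,\ z-c\in\mu P_N\},\qquad \alpha,\beta,c\in k,\ \mu\in K,
\]
where either inequality may be absent. In particular it is semialgebraic. Given a $k$-definable function $f$, the cells can be chosen so that $|f(z)|^N=|a||z-c|^j$ on each of them, with $a\in k$ and $j\in\mathbb Z$. The integer $N$ can be taken constant in a definable family.
\item[(P3)] A relatively algebraically closed subfield of a model which contains $K$ and is closed under the restricted analytic functions is an elementary submodel. This follows from quantifier elimination for Henselian fields with analytic structure \cite{CLR06}.
\item[(P4)] A definable subset of $R^n$ is a finite union of sets $\phi((R\setminus0)^l)$ with $\phi\in K\langle\ub\rangle^n$, where each component of $\phi$ is zero or is a monomial times a nowhere vanishing function.
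\end{itemize}

The last fact is a form of the uniformization theorem \cite[\S2]{DvdD88}. After blowings-up the coordinate functions have normal crossings, and the set is locally a union of sets $\{u_i\in\mu_iP_N\text{ for all }i\}$. These are parametrized by substitutions $u_i=\mu_i'v_i^N$.

Suppose that $X\subset R^n$. The set $\Sigma^{(d)}$ is compact and its nonempty open subsets have dimension $d$. When we apply (P4) to it, we can therefore discard the maps of smaller rank and write
\begin{equation}\label{eq:unif}
\Sigma^{(d)}=\bigcup_\phi\phi(R^l),\qquad\text{a finite union, with every $\phi$ of generic rank }d.
\end{equation}

\subsection{Nash points and semianalytic points}
We write $\OO_b$ for the ring of analytic germs at $b$.

\begin{lemma}\label{lem:nash}
A subanalytic set is Nash at $b$ if and only if, for every $d$, the germ of $\Sigma^{(d)}$ lies in the zero set of an ideal $I\subset\OO_b$ with $\dim\OO_b/I\le d$. A set which is semianalytic at $b$ is Nash at $b$.
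\end{lemma}

\begin{proof}
Let $X$ be semianalytic at $b$, described by germs $f_i$. For a prime $\p\subset\OO_b$ choose $g\notin\p$ such that $V(\p)\setminus V(g)$ is empty or is a manifold of dimension $\dim\OO_b/\p$, on which each $f_i$ vanishes identically or nowhere. Start from $\p=0$ and continue with the minimal primes of $\p+(g)$. This covers a neighbourhood of $b$ by finitely many such manifolds, and $X$ meets each of them in an open subset. So a point where $X$ has local dimension at most $d$ lies on one with $\dim\OO_b/\p\le d$. Both assertions follow.
\end{proof}

Let $Y\subset K^n\times K^m\times K^r$ be definable and let $l\ge1$. To $x\in K^n$ and to a tuple $\omega$ of vectors $\omega_j\in K^n$ and $\omega'_j\in K^m$ we associate the arc
\[
\gamma_{x,\omega}(s)=\Big(x+\sum_{j=1}^l\omega_js^j,\ \sum_{j=-l}^l\omega'_js^j\Big).
\]
By (P2) there is $N$ such that, for every $(x,\omega,a)$, the condition $(\gamma_{x,\omega}(s),a)\in Y$ holds for all small $s\in P_N$ or for none. Let $J_l(Y)$ be the definable set of $(x,\omega,a)$ for which it holds. The same definition applies over any model.

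\begin{lemma}\label{lem:ops}
If $Y$ is semianalytic over $b\in K^n$, then so are $J_l(Y)$ and the closure $\overline Y$.
\end{lemma}

The case $m=r=0$ of the second assertion is Liu's theorem \cite{Li97}.

\begin{proof}
Let $Y$ be described by conditions $f_i\in P_N$, where $f_i\in B[y,a]$ and $B$ is the Tate algebra of a polydisc around $b$. Expand $f_i(\gamma_{x,\omega}(s),a)=\sum_jf_{ij}(x,\omega,a)s^j$, with $f_{ij}\in B[\omega,a]$. For small $s\in P_N$, the class of this sum modulo $P_N$ is that of its first nonzero coefficient. As $B[\omega,a]$ is Noetherian, only finitely many $f_{ij}$ have to be inspected. This proves the first assertion.

For the second, we may assume that $r=0$ and that the $f_i$ are nonzero. Apply Hironaka's theorem \cite{Hi64} to $\prod f_i$ in the excellent regular ring $\OO_b[y]$. Over a small neighbourhood $U$ of $b$ we get a proper surjective map of manifolds $\pi:W\to U\times K^m$, composed of blowings-up with smooth centres. The manifold $W$ is covered by finitely many charts in which $f_i=e_iu^{\alpha_i}$. Here the $e_i$ do not vanish, and the $u_j$ vanishing at any given point have independent differentials there. All these data are defined by polynomials over $\OO(U)$.

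A point $w$ of such a chart is in the closure of $\pi^{-1}(Y)$ if and only if the zero entries of $u(w)$ can be replaced by elements of $K$ so that the numbers $e_i(w)u^{\alpha_i}$ satisfy the conditions describing $Y$. This is a semialgebraic condition on the $e_i(w)$ and $u_j(w)$. Since $\overline Y=\pi\big(\overline{\pi^{-1}(Y)}\big)$, we conclude by quantifier elimination.
\end{proof}

\begin{example}\label{ex}
Let $S\subset K^3$ be the image of $R^2$ under Osgood's map $(u,v)\mapsto(u,uv,u\exp(p^2v))$. No nonzero germ at the origin vanishes on $S$, because $\exp$ is transcendental. Hence $S\times R^{d-2}$, which has dimension $d$, is not Nash at any point of $\{0\}\times R^{d-2}$.

Now let
\[
X=\{(x,t)\in K^3\times K^\times:\ \dist(x,S)\le|t|\iff t\in P_2\}.
\]
This set is open, hence Nash everywhere, and $\overline X\setminus X$ is the hyperplane $t=0$. But $S$ is the set of $x$ such that $(x,s)\in X$ for all small $s\in P_2$. By Lemma \ref{lem:ops}, $X$ is not semianalytic at the origin.
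\end{example}

\subsection{Tame extensions}
Let $k\prec\LL$ be models. An element $z\in\LL$ is \emph{bounded} over $k$ if $|z|\le|a|$ for some $a\in k$, and \emph{infinitesimal} over $k$ if $|z|<|a|$ for all $a\in k^\times$. The extension is \emph{tame} if every bounded element is the sum of an element of $k$ and an infinitesimal. Tameness is transitive. Every model is tame over $K$, because $K$ is locally compact.

\begin{lemma}\label{lem:lift}
Let $k\prec\LL$ be models.
\begin{enumerate}
\item Let $V\subset\LL$ be a subring containing $k$ and the unit ball, with maximal ideal $\m$. There is a model $k\prec k_1\prec\LL$ with $V=k_1\oplus\m$.
\item If $\lambda\ne0$ is infinitesimal over $k$, then $\dcl(k,\lambda)$ is tame over $k$.
\item For a finite tuple $\xi$, the group $|\dcl(k,\xi)^\times|/|k^\times|$ has finite rational rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $k_1$ maximal among the models between $k$ and $V$. Suppose that $z\in V$ is not in $k_1+\m$. Then $z-c$ is a unit of $V$ for all $c\in k_1$. By (P2), $\dcl(k_1,z)\subset V$, which contradicts maximality.

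(2) Apply (1) to the ring of bounded elements of $\dcl(k,\lambda)$. As $\lambda\notin k_1$, the exchange property gives $k_1=k$.

(3) The values $|z-c|$, for $c\in k$, contain at most one element outside $|k|$. By (P2), each generator $z$ therefore raises the rank by at most one.
\end{proof}

\subsection{Analytic germs over a model}\label{ssec:germs}
Fix a model $k$. Let $\cA_n\subset k\lb x_1,\dots,x_n\rb$ be the set of series
\[
\lambda f(c,\x/\e),\qquad f\in K\langle\ub,\x\rangle,\quad c\in k^l,\ |c|\le1,\quad\lambda\in k,\ \e\in k^\times.
\]
These are the germs of the analytic functions with parameters of \cite{DHM99,CLR06}. For $k=K$ they are the convergent series.

\begin{lemma}\label{lem:germs}
The $\cA_n$ are $k$-algebras closed under differentiation, composition, and Weierstrass division and preparation. Their elements can be evaluated, compatibly with these operations, at points which are infinitesimal over $k$. For $f\in\cA_n$ and $\nu\ge1$ there is $C\in k$ such that
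\begin{equation}\label{eq:taylor}
\Big|f(x)-\sum_{|\alpha|<\nu}\frac{\partial^\alpha f(x^0)}{\alpha!}(x-x^0)^\alpha\Big|\le|C|\,|x-x^0|^\nu
\end{equation}
for all infinitesimal $x$ and $x^0$.
\end{lemma}

\begin{proof}
The coefficients of $f\in K\langle\ub,\x\rangle$ with respect to $\x$ generate a finitely generated ideal of $K\langle\ub\rangle$. So the fact that $f(c,\cdot)$ is the zero function when its coefficients vanish transfers from $K$ to all models, and evaluation is well defined. Taylor's estimate transfers as well. We can always replace $\e$ by a smaller $\e'$, after adding $\e'/\e$ to the tuple $c$, and we can enlarge $\lambda$ in the same way. This gives closure under sums, products and composition.

Let $g\in\cA_n$ be such that $g(0,x_n)$ has initial term $ax_n^d$. For $\e\in k^\times$ small, and $\eta\in k^\times$ small compared with $\e^d$, we have
\[
(a\e^d)^{-1}g(\eta\x',\e x_n)=x_n^d+p\,h(c,\x),
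\]
where $h\in K\langle\ub,\x\rangle$ has coefficients in $R$ and $|c|\le1$. Division by $x_n^d+p\,h(\ub,\x)$ is possible in the Tate algebra. It yields division by $g$, and hence preparation.
\end{proof}

A \emph{point of type $(n,m)$} is a tuple $\xi=(x,y)\in\LL^n\times\LL^m$, where $k\prec\LL$ and $x$ is infinitesimal over $k$. It is \emph{tame} if $\LL$ can be chosen tame over $k$, and \emph{generic} if no nonzero element of $\cA_n[\y]$ vanishes at $\xi$. We identify two $k$-definable subsets of $k^n\times k^m$ if they agree for $|x|\le|\e|$, for some $\e\in k^\times$. They then contain the same points.

An \emph{elementary set} is a Boolean combination of sets $\{f\in P_N\}$ with $f\in\cA_n[\y]$. An \emph{elementary function} is a semialgebraic function of finitely many such $f$; its graph is an elementary set. Two points are \emph{equivalent} if they lie in the same elementary sets. Finally, $F(\xi)$ denotes the relative algebraic closure in $\LL$ of the field generated by the $f(\xi)$, for $f\in\cA_n[\y]$. Its elements are the values at $\xi$ of the elementary functions.

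\section{Eisenstein power series and families of relations}

\subsection{The rank theorems}
Let $T$ be a UFD containing an uncountable field of characteristic zero. The \emph{Eisenstein series} over $T$ are the elements of the rings $T_f\lb\x\rb[\mathfrak c]$, where $f\in T\setminus0$ and $\mathfrak c$ is algebraic over $\Frac T$. Their field of coefficients is the algebraic closure of $\Frac T$. We use the following extensions of Gabrielov's theorem \cite{Ga73}.

\begin{theorem}[{\cite[Thm.~1.1, Cor.~1.2, Rem.~1.3, Prop.~4.9]{BCR22}}]\label{thm:rank}
Consider either the family of convergent series over a complete valued field of characteristic zero, or the family of Eisenstein series over $T$. The family satisfies Weierstrass preparation. If $\psi$ is regular and its components belong to the family, then the formal kernel $\Ker(\psi^*)$ is generated by series of the family.
\end{theorem}

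\subsection{Families of relations}
Let $A=K\langle\ub\rangle$ and $\phi\in A^n$. For a prime $\q\subset A$, set $L_\q=\Frac(A/\q)$ and
\[
\phi_\q=\sum_{\gamma\ne0}\Big(\frac{\partial^\gamma\phi}{\gamma!}\bmod\q\Big)\vb^\gamma\in L_\q\lb\vb\rb^n.
\]
Taylor expansion embeds $A$ in $L_\q\lb\vb\rb$, so $\phi_\q$ and $\phi$ have the same generic rank. If $n=d+1$, a \emph{monic relation at} $\q$ is a monic polynomial $P\in L_\q\lb x_1,\dots,x_d\rb[z]$ with $P(\phi_\q)=0$.

\begin{remark}\label{rk:rank}
If $P$ is a monic relation of minimal degree, then $\partial_zP(\phi_\q)\ne0$. Differentiating the relation shows that $d\phi_{d+1}$ is a linear combination of $d\phi_1,\dots,d\phi_d$ over $\Frac A$.
\end{remark}

\begin{proposition}\label{prop:rel}
Let $\phi\in A^{d+1}$, where $(\phi_1,\dots,\phi_d)$ has generic rank $d$. Suppose that there is a monic relation at a maximal ideal $\m$. Then, for every prime $\q\subset\m$, there are a monic relation $P$ at $\q$ and a nonzero $g\in A/\q$ such that
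\[
g\,P(g\x,z)\in(A/\q)\langle\x\rangle[z].
\]
\end{proposition}

The first step of the proof takes the place of the extension lemmas \cite[Lemme 6.3]{Pa90} and \cite[\S6]{BCR23}. The bound on the growth of the denominators will be needed in \S\ref{sec:II}.

\begin{proof}
\emph{Step 1: a relation at $\q$.} Put $L=L_\q$ and $\psi=\phi_\m$, and let $Q$ be the relation at $\m$. Taylor expansion identifies the completion of $A$ at $\m$ with $L_\m\lb\w\rb$. By faithful flatness this ring has a prime $\q'$ above $\q$. Let $L'\supset L$ be its residue field. The polynomial $Q(\psi(\w)+(\x,z))$ is monic in $z$. It vanishes on $\psi(\w+\vb)-\psi(\w)$, whose class modulo $\q'$ is $\phi_\q$. So $\phi_\q$ has a monic relation with coefficients in $L'$.

Applying an $L$-linear retraction $L'\to L$ to the coefficients gives a monic relation over $L$. Let $P$ be one of minimal degree. By the same argument, its degree remains minimal over every extension $L''$ of $L$.

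\emph{Step 2: $P$ generates the kernel.} By minimality, $P$ is a Weierstrass polynomial. Over $L''$, the ideal $\Ker(\phi_\q^*)$ is prime, contains $P$, and meets $L''\lb\x\rb$ in zero because of the rank hypothesis. So it has height one and is generated by a Weierstrass polynomial dividing $P$, hence by $P$. In particular $\phi_\q$ is regular. Suppose that $\phi_\q$ belongs to one of the families of Theorem \ref{thm:rank}. Then this family contains the product of $P$ by a formal unit, and by Weierstrass preparation it contains $P$.

\emph{Step 3: denominators.} By Noether normalization, $B=A/\q$ is finite over a Tate algebra $T$, which is a UFD. Let $e_i\in B$ be a basis of $L$ over $\Frac T$, and let $e_i^*$ be the dual basis for the trace form. Write $P=\sum P_{j\beta}\x^\beta z^j$ and $t_{ij\beta}=\Tr(e_iP_{j\beta})$.

The components of $\phi_\q$ are Eisenstein series over $T$, and hence so is $P$. Therefore there is a nonzero $f\in T$ such that all the $P_{j\beta}$ are integral over $T_f$. It follows that $t_{ij\beta}\in T_f$. We may assume that $f$ has Gauss norm less than $1$.

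Consider on $\Frac T$ the Gauss norm and the $\pi$-adic absolute values, for the prime factors $\pi$ of $f$. Together they have finitely many extensions to $L$. The coefficients of $\phi_\q$ form a bounded subset of $B$. By the open mapping theorem, they are linear combinations of fixed generators of the $T$-module $B$ with coefficients of bounded Gauss norm. So they are bounded for each of these extensions. By Step 2, $P$ converges over each of the corresponding completions of $L$. Hence $|t_{ij\beta}|\le C^{|\beta|+1}$ for one constant $C$ and all our absolute values.

For large $\nu$, the elements $f^{\nu(|\beta|+1)}t_{ij\beta}$ therefore lie in $T$ and tend to zero as $|\beta|\to\infty$. Choose a nonzero $g_0\in T$ of norm at most $1$ with all $g_0e_i^*\in B$. Since $P_{j\beta}=\sum_it_{ij\beta}e_i^*$, we can take $g=g_0f^\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:I}}\label{sec:I}

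The statement is local, so we may assume that $\Phi=\phi\in A^n$. Let $d$ be its generic rank. Call a maximal ideal $\m$ regular if $\phi_\m$ is regular, and let $Z$ be the Zariski closure of the set of non-regular maximal ideals.

Suppose that an irreducible component $V(\q)$ of $Z$ contains a regular $\m$. After a $K$-linear change of coordinates, $L_\m\lb\x\rb/\Ker(\phi_\m^*)$ is finite over $L_\m\lb x_1,\dots,x_d\rb$. So $(\phi_1,\dots,\phi_d,\phi_j)$ has a monic relation at $\m$ for every $j>d$. By Remark \ref{rk:rank}, $(\phi_1,\dots,\phi_d)$ has generic rank $d$. Proposition \ref{prop:rel} gives monic relations at $\q$ with coefficients in $(A/\q)_g$, for some $g\ne0$. They specialize to every maximal ideal of $V(\q)\setminus V(g)$, and all these ideals are therefore regular. This contradicts the definition of $Z$.

So the non-regular points of $R^l$ are exactly the $K$-points of $Z$. By the constant rank theorem, all $d\times d$ minors of the Jacobian matrix vanish at these points, so they form a nowhere dense set.\qed

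\begin{corollary}\label{cor:nash}
If $X$ is subanalytic, then so is $\NN(X)$.
\end{corollary}

\begin{proof}
We may assume that $X\subset R^n$ is definable. Fix $d$ and use \eqref{eq:unif}. If an ideal $I\subset\OO_b$ with $\dim\OO_b/I\le d$ vanishes on $\Sigma^{(d)}$, then each $\phi$ is regular at every point of $\phi^{-1}(b)$. The converse follows from Theorem \ref{thm:rank} and the compactness of $R^l$. By Lemma \ref{lem:nash}, the complement of $\NN(X)$ is the union of the sets $\phi(R^l\setminus\RR(\phi))$, for all $d$ and $\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:II}}\label{sec:II}

\subsection{Admissible classes}
We first list the properties of semianalytic sets on which the argument depends. Fix a model $k$ and use the terminology of \S\ref{ssec:germs}. We write $x=(x',x_n)$.

\begin{definition}\label{def:adm}
An \emph{admissible class} consists of collections $\cS_{n,m}$ of $k$-definable subsets of $k^n\times k^m$ with the following properties.
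\begin{itemize}
\item[(S1)] They contain the elementary sets. They are closed under Boolean operations, under adding, permuting and quantifying $y$-variables, and under invertible $k$-linear changes of $x$.
\item[(S2)] If $Y\in\cS_{n,m}$ and $W\in\cA_{n-1}[x_n]$ is a Weierstrass polynomial, then $Y\cap\{W=0\}\in\cS_{n-1,m+1}$.
\item[(S3)] If $Y\in\cS_{n,0}$ and $n\ge2$, there are at least two $\theta\in k^{n-1}$ such that
\[
\{(x',x_n):\ (x'+\theta x_n,x_n)\in Y,\ |x_n|^2\le|x'|\}\in\cS_{n-1,1}.
\]
\item[(S4)] They are closed under topological closure and under the operations $J_l$.
\item[(S5)] A nowhere dense member contains no generic tame point.
\end{itemize}
\end{definition}

The last property says that the thin members of the class satisfy analytic equations. The next result passes from thin sets to all sets, and it is our substitute for connectedness. It is proved in \S\ref{sec:key}.

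\begin{proposition}\label{prop:key}
Let $\cS$ be an admissible class and let $\xi$ be a tame point of type $(n,m)$.
\begin{itemize}
\item[(A)] If $Y\in\cS_{n,m}$ contains $\xi$, there is an elementary set $V$ with $\xi\in V\subset Y$. In particular $Y$ contains every point equivalent to $\xi$.
\item[(B)] If $Y\in\cS_{n,m+r}$ and the fibre $Y_\xi$ is nonempty, then $Y_\xi$ meets $F(\xi)^r$.
\end{itemize}
\end{proposition}

Admissible classes arise at limits of semianalytic points.

\begin{lemma}\label{lem:adm}
Let $Y_0\subset K^{n_0}\times K^{m_0}$ be definable. Let $k$ be a model of infinite $\dcl$-dimension over $K$, and let $b\in k^{n_0}$. Suppose that every definable set containing $b$ meets $\SA(Y_0)$. Then $\{(x,y):(b+x,y)\in Y_0\}$ belongs to an admissible class over $k$.
\end{lemma}

\begin{proof}
Fix a $\dcl$-basis $\mathfrak B$ of $k$ over $K$, contained in the unit ball. A \emph{frame} is a finite tuple $c\in\mathfrak B^e$ of distinct elements such that $b=\beta(c)$ for some definable map $\beta$. Let $U\subset K^e$ be an open definable set which contains $c$ and on which $\beta$ is analytic. The set $U\cap\beta^{-1}(\SA(Y_0))$ is open, and it is nonempty because $\beta(U)$ contains $b$. We say that a property holds for \emph{almost all} $t\in K^e$ if it holds on a dense open subset of such a set.

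Finitely many properties of this kind hold together on a nonempty open set. They continue to hold almost everywhere when the frame is enlarged. By (P1), a definable set containing $c$ contains almost all $t$.

Let $\cS_{n,m}$ consist of the fibres $\cY_c$, where $c$ is a frame and $\cY\subset K^{e+n}\times K^m$ is definable and is semianalytic over $(t,0)$ for almost all $t$. The set in the statement is such a fibre, with $\cY=\{(t,x,y):(\beta(t)+x,y)\in Y_0\}$. We check the five properties.

\smallskip
(S1) Finitely many elements of $k$ are the values, at a suitable frame, of definable functions which are analytic for almost all $t$. This accounts for elementary sets and linear changes. Quantification over $y$ is allowed by quantifier elimination for semialgebraic sets.

(S2) In the same way, $W$ is the fibre of a polynomial which is a Weierstrass polynomial at $(t,0)$ for almost all $t$. Divide by it the analytic functions describing $\cY$. Its roots $x_n$ are small over a small neighbourhood of $(t,0)$, so the remainders describe $\cY\cap\{W=0\}$ there.

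(S3) Suppose that $\cY$ is described, on a polydisc around $(t_0,0)$, by nonzero power series $f_i$. The pairs $(t,\theta)$, with $t$ near $t_0$, such that no $f_i(t,\theta x_n,x_n)$ vanishes identically in $x_n$ form a dense open set. At such a pair, each $f_i(t,x'+\theta x_n,x_n)$ is a unit times a polynomial in $x_n$. The class of a unit modulo $P_N$ is locally constant, and the condition $|x_n|^2\le|x'|$ keeps $x_n$ small. So (S3) holds for every tuple $\theta$ of distinct elements of $\mathfrak B$ outside $c$.

(S4) By Lemma \ref{lem:ops}, it suffices to see that $(\overline\cY)_c$ is the closure of $\cY_c$. If the corresponding equality fails at $t$, then $t$ is in the frontier of the projection of $\cY\cap(K^e\times D)$, for one of the countably many polydiscs $D$. These $t$ form a meagre definable set. It has empty interior, so it does not contain $c$.

(S5) Let $\xi=(x,y)\in\cY_c$ be a point in a tame extension $\LL$, with $\cY_c$ nowhere dense. After restricting the parameter $t$, we may assume that $\cY$ is nowhere dense.

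\emph{Suppose first that $m=0$.} We replace $\cY$ by $\cY\cap R^{e+n}$. Then $(c,x)$ lies in the part $\Sigma^{(d)}$ of $\cY$ for some $d<e+n$. By \eqref{eq:unif} and tameness,
\[
(c,x)=\phi(a+\eta),
\]
where $\phi$ has generic rank $d$ and maps $R^l$ into $\Sigma^{(d)}$, the point $a\in k^l$ satisfies $|a|\le1$, and $\eta$ is infinitesimal. It follows that $\phi(a)=(c,0)$. Let $\q\subset A$ be the prime ideal of series vanishing at $a$. The set of $t$ such that $(t,0)$ is the image of a $K$-point of $V(\q)$ is definable and contains $c$. So it contains a nonempty open set $U$ such that $\cY$ is semianalytic at every point of $U\times\{0\}$.

Let $t_0\in U$ and $\OO=\OO_{(t_0,0)}$. Lemma \ref{lem:nash} gives an ideal $I\subset\OO$ vanishing on $\Sigma^{(d)}$, with $\dim\OO/I\le d$. As $U\times\{0\}\subset\Sigma^{(d)}$, we have $I\subset(\x)$, and the localization of $\OO/I$ at $(\x)$ has dimension at most $d-e$. Hence there are $g_1,\dots,g_{d-e}\in(\x)$, $h\notin(\x)$ and $\nu\geq1$ with
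\[
h\cdot(\x)^\nu\subset I+(g_1,\dots,g_{d-e}).
\]
Choose $t_1\in U$ near $t_0$ with $h(t_1,0)\ne0$. The restriction of $I$ to the slice $t=t_1$ defines a germ of Krull dimension at most $d-e$ at $x=0$. After a $K$-linear change of $x$, the ring $\OO_{(t_1,0)}/I$ is therefore finite over the ring of convergent series in $t-t_1,x_1,\dots,x_{d-e}$.

Let $\m\supset\q$ be the ideal of a $K$-point above $(t_1,0)$. We have shown that $(\phi_1,\dots,\phi_d,\phi_j)$ has a monic relation at $\m$ for all $j>d$. By Remark \ref{rk:rank}, we can apply Proposition \ref{prop:rel} with $j=e+n$. Evaluation at $a$ embeds $L_\q$ in $k$. It sends $\phi_\q$ to $\phi(a+\vb)-\phi(a)$, and it sends the relation given by the Proposition to a monic polynomial $P\in\cA_d[z]$. Setting $\vb=\eta$, we get
\[
P(0,x_1,\dots,x_{d-e},x_n)=0.
\]
Since $n>d-e$, the point $x$ is not generic.

\emph{Now let $m$ be arbitrary.} The set $\{(t,x,\lambda,\lambda y):\lambda\ne0,\ (t,x,y)\in\cY\}$ is nowhere dense. By homogenization, its fibre at $c$ is in $\cS_{n+1+m,0}$. Take $\lambda\ne0$ infinitesimal over $\LL$. The point $(x,\lambda,\lambda y)$ is tame by Lemma \ref{lem:lift}(2), so a nonzero $f\in\cA_{n+1+m}$ vanishes there. Write $f(\x,\lambda,\lambda\y)=\sum_jf_j(\x,\y)\lambda^j$, where the $f_j\in\cA_n[\y]$ are not all zero. By \eqref{eq:taylor}, the first nonzero term $f_j(\xi)\lambda^j$ would dominate the remainder. So all the $f_j(\xi)$ vanish, and $\xi$ is not generic.
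\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Suppose that $Z=K^n\setminus\SA(Y)$ is not definable. Then $Z$ is not a finite union of definable sets, so there is an ultrafilter $\mathcal U$ on $Z$ which contains no definable subset of $Z$.

Let $K^*$ be a sufficiently saturated model, and let $b_0\in Z$. No finite list of conditions $f\in P_N$, with $f\in\OO_{b_0}[y]$, determines membership in $Y$ over a neighbourhood of $b_0$. By saturation, $K^*$ contains two points $(x,y)$ and $(\tilde x,\tilde y)$ of type $(n,m)$, equivalent over $K$, such that
\begin{equation}\label{eq:bad}
(b_0+x,y)\in Y,\qquad(b_0+\tilde x,\tilde y)\notin Y.
\end{equation}
Tameness of $K^*$ over $K$, the fact that $x$ and $\tilde x$ are infinitesimal, and the equivalence of the two points are expressed by first-order sentences about the pair $(K^*,K)$, the same for all $b_0$. For equivalence, one quantifies over the parameters $\lambda,c,\e$ of \S\ref{ssec:germs}.

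Take the ultraproduct of these data along $\mathcal U$, and then a sufficiently saturated elementary extension. We obtain a tame extension $k\prec\LL$ with $k$ of infinite dimension, a point $b\in k^n$, and two points which are equivalent over $k$ and satisfy \eqref{eq:bad} with $b$ in place of $b_0$. By the choice of $\mathcal U$, every definable set containing $b$ meets $\SA(Y)$. Lemma \ref{lem:adm} and Proposition \ref{prop:key}(A) now contradict \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Part i) is local, and follows from Theorem \ref{thm:rel} and Corollary \ref{cor:nash}. Since $\SA(X)\subset\NN(X)$, it is enough to prove ii) for $\SA(X)$.

Suppose that $M\setminus\SA(X)$ is nonempty of dimension $e\ge\dim(X)-1$. Near one of its smooth points of dimension $e$, we may assume that $M$ is a unit polydisc with coordinates $(t,z)$ and that $M\setminus\SA(X)=R^e\times\{0\}$. Apply (P4) to $X$, and write $\phi=(\tau,\zeta)$ for the resulting maps. By Sard's theorem, there is $t\in R^e$ which is a regular value of the restriction of every $\tau$ to every coordinate subspace.

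Let $a\in\phi^{-1}(t,0)$, and let $v$ be the tuple of those coordinates $u_i$ which vanish at $a$. Then $(\tau-t,v)$ is part of a coordinate system centred at $a$. Let $D$ be the subset of a small polydisc in these coordinates on which no $v_i$ vanishes. We claim that $\phi(D)$ is semianalytic at $(t,0)$.

This is clear if $\zeta=0$. Otherwise, after renumbering and multiplying one $v_i$ by a unit, we have $\zeta_1=\lambda v^{q\alpha}$ with $\lambda\in K^\times$, $q\ge1$ and $\alpha$ a primitive exponent. The generic rank of $\phi$ is at most $e+1$, so
\[
d\tau_1\wedge\dots\wedge d\tau_e\wedge d(v^\alpha)\wedge d\zeta_j=0\quad\text{for all }j.
\]
Comparing monomials, we see that $\zeta_j$ is a convergent series in $\tau-t$ and $v^\alpha$. Hence $\zeta_j=\sum_{i<q}g_{ji}(\tau,\zeta_1)v^{i\alpha}$ with $g_{ji}$ analytic. The image $D'$ of $D$ under $(\tau,v^\alpha)$ is semialgebraic, and
\[
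\phi(D)=\Big\{(t',z):\ \exists\rho,\ (t',\rho)\in D',\ z_1=\lambda\rho^q,\ z_j=\sum_{i<q}g_{ji}(t',z_1)\rho^i\text{ for }j>1\Big\}.
\]
Eliminating $\rho$ proves the claim.

By compactness, $X$ agrees near $(t,0)$ with a finite union of sets $\phi(D)$. So $(t,0)\in\SA(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
i) Let $Y=\{(b,\delta,y):\delta\ne0,\ y\in X,\ |y-b|\le|\delta|\}$. For $\delta\ne0$, its fibre is a locally constant function of $(b,\delta)$. So $Y$ is semianalytic over $(b,\delta)$ exactly when this fibre is semialgebraic. Apply Theorem \ref{thm:rel} and project $\SA(Y)\cap\{\delta\ne0\}$ to $K^n$.

ii) The condition is clearly necessary. If it holds, the sets definable in $(K,+,\cdot,X)$ form collections $\cS_{0,m}$ satisfying (S1), (S4) and (S5) over $k=K$. The proof of Proposition \ref{prop:key} for $n=0$ uses nothing else. All models are tame over $K$, so every point of $X$ in every model lies in a semialgebraic subset of $X$. By the compactness theorem, finitely many of these subsets cover $X$.
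\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

We argue by induction on $(n,m)$ in lexicographic order. For each pair we prove (A) first and then (B). By (S1), we may substitute elementary functions for $y$-variables in the members of $\cS$.

\subsection{Proof of (A)}
Suppose that $m\ge1$, and write $\xi=(\xi',y_m)$. By (P2), the fibre $Y_{\xi'}$ is a member $S_a$ of a semialgebraic family of subsets of the line. The set $\{(\zeta,a):Y_\zeta=S_a\}$ is in $\cS$. By (B) for $(n,m-1)$, we can take $a=\alpha(\xi')$ with $\alpha$ elementary. By (A) for $(n,m-1)$, the equality $Y_\zeta=S_{\alpha(\zeta)}$ holds on an elementary set $V'$ containing $\xi'$. We take $V=\{(\zeta,z):\zeta\in V',\ z\in S_{\alpha(\zeta)}\}$.

Suppose that $m=0$. If $n\le1$, then $Y$ is elementary by (P2). If $n\ge2$, take two values of $\theta$ as in (S3). As $x_n$ is infinitesimal, one of them satisfies $|x_n|^2\le|x'-\theta x_n|$. We conclude by (A) for $(n-1,1)$, since $\cA_{n-1}[x_n]\subset\cA_n$.

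\subsection{Reduction of (B) to families of balls}\label{ssec:balls}
Choosing the coordinates one at a time, we may assume that $r=1$. The case $n=m=0$ is clear, since $k$ is a model.

If a nonzero element of $\cA_n$ vanishes at $x$, then after a linear change of coordinates a Weierstrass polynomial does. By (S2), the assertion follows from (B) for $(n-1,m+1)$. This argument applies to every $m$, so
\begin{equation}\label{eq:nongen}
\text{(B) holds at all tame points $(x,y)$ such that $x\in\LL^n$ is not generic.}
\end{equation}
If $x$ is generic but $\xi$ is not, then some $y_j$ is an elementary function of the other coordinates, and we use (B) for $(n,m-1)$. From now on $\xi$ is generic, $\LL$ is a tame extension containing it, and $F=F(\xi)$.

The set of $(\zeta,z)$ such that $z$ is isolated in $Y_\zeta$ is a nowhere dense member of $\cS$. By (S5), an isolated point of $Y_\xi$ lies in $F$. So we may assume that $Y_\xi$ contains a ball $B(h,g)=\{z:|z-h|\le|g|\}$, with $g\ne0$, and that it is not the whole line.

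The valuations of the radii of the maximal balls in $Y_\xi$ form a nonempty definable subset of the value group. Select its least nonnegative element or, if there is none, its greatest element. Only finitely many maximal balls have the selected radius $|g|$. Indeed, let $C$ be the finite set of centres given by (P2). There is an integer $\nu$ such that every ball of centre $z$ and radius $|p|^\nu\dist(z,C)$ lies in $Y_\xi$ or in its complement. So the balls in question are within distance $|p^{-\nu}g|$ of $C$.

This selection is first-order in the language of fields. After replacing $Y$ by a smaller member of $\cS$, we may therefore assume that \emph{every nonempty fibre $Y_\zeta$ is a union of $q$ balls of the same radius}, for a fixed integer $q$.

Let $Z$ be the set of $\zeta$ near which $Y_\zeta$ is not constant. By compactness of $\mathbb P^1(K)$ and transfer, $Z$ is the projection of the boundary of $Y$ in $k^n\times k^m\times\mathbb P^1(k)$. So $Z\in\cS$ by (S4) and (S1). The centres and the radius of the balls can be chosen definably, so $Z$ is nowhere dense by (P1). By (S5),
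\begin{equation}\label{eq:const}
\text{the fibre $Y_\zeta$ is constant near every generic tame point.}
\end{equation}

\subsection{The residue field}
As $F\ne k$ and $\LL$ is tame, $F$ contains nonzero infinitesimals. By Lemma \ref{lem:lift}(3), there is an infinitesimal $u\in F^\times$ whose powers $|u|^\nu$ are coinitial in $|F^\times|$. For $f,g\in F$ with $g\neq0$, write $f\ll g$ if $|f/g|^\nu\le|u|$ for some $\nu\ge1$. The elements $f\ll1$ form the maximal ideal of a valuation ring $F^\circ\supset k$ of rank one. It is a coarsening of the $p$-adic valuation ring, so it is Henselian. Its value group is divisible, because every element of $F$ is the product of an element of $K$ and an $N$-th power.

Let $\p=\{f\in\cA_n:f(x)\ll1\}$. This is a prime ideal.

\begin{lemma}\label{lem:res}
There are a relatively algebraically closed subfield $F_0$ of $F$, with $k\subset F_0\subset F^\circ$, and an infinitesimal $x^0\in F_0^n$, such that:
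\begin{enumerate}
\item $F_0$ maps onto the residue field of $F^\circ$, and $x_j-x^0_j\ll1$ for all $j$;
\item $f(x^0)\in F_0$ for all $f\in\cA_n$, and $f(x^0)=0$ for $f\in\p$;
\item if $\p=0$, then $x^0=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a $k$-linear change of coordinates, there is $d$ such that $\p\cap\cA_d=0$ and $\p$ contains Weierstrass polynomials $W_j\in\cA_{j-1}[x_j]$ for $d<j\le n$. The values $f(x)$, for $f\in\cA_d$, generate a subfield of $F^\circ$. Let $F_0$ be a maximal subfield of $F^\circ$ containing it. It is relatively algebraically closed in $F$, and by Hensel's lemma it maps onto the residue field. Let $\rho:F^\circ\to F_0$ be the resulting retraction, and put $x^0=\rho(x)$. This gives (1) and (3).

For (2) we show that $\rho(f(x))=f(x^0)$ for $f\in\cA_j$, by induction on $j\ge d$. This is clear for $j=d$. If it holds on $\cA_{j-1}$, then it holds on $\cA_{j-1}[x_j]$, and in particular $W_j(x^0)=0$. Division by $W_j$ gives it on $\cA_j$.
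\end{proof}

By (1), every nonzero finite-dimensional $F_0$-subspace of $F$ has a basis
\begin{equation}\label{eq:basis}
f=(f_1,\dots,f_r)\quad\text{with}\quad f_r\ll\dots\ll f_1.
\end{equation}
Put $k'=\dcl(F_0)\subset\LL$. It is a tame extension of $k$.

\subsection{Approximation by arcs}
The element $u$ need not be infinitesimal over $k'$, since analytic functions of the elements of $F_0$ may be very small. We now replace $\xi$ by an equivalent point for which this does not happen.

Fix a model $\mathbb M\succ k'$ and an element $s\in\mathbb M$ which is infinitesimal over $k'$ and lies in every $P_N$. An \emph{arc} is a map $\gamma$ from a finite subset of $F$, containing $u$ and the $x_j$, to $F_0[s,s^{-1}]\subset\mathbb M$, such that $\gamma(u)\ne0$ and such that $\gamma(u)$ and the $\gamma(x_j)-x^0_j$ lie in $sF_0[s]$.

\begin{lemma}\label{lem:arcs}
There are a model $\LL_1\succ k'$ and an $F_0$-embedding of fields $\sigma:F\to\LL_1$ with the following properties.
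\begin{enumerate}
\item $\sigma(u)$ is infinitesimal over $k'$, and its powers are coinitial in $|\LL_1^\times|$.
\item If $\eta$ is a tuple from $F$ and $\sigma(\eta)$ is in the interior of a $k'$-definable set $W$, there is an arc $\gamma$ with $\gamma(\eta)\in W$.
\item The point $\bar\xi=\sigma(\xi)$ is equivalent to $\xi$, and $\sigma(\alpha(\xi))=\alpha(\bar\xi)$ for every elementary function $\alpha$.
\item The topological closure $E$ of the ring $k'[\sigma(F)]$ in $\LL_1$ is a model, and it is tame over $k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ enumerate a finite subset of $F$ containing $u$ and the $x_j$. Let $O$ be an open set which is semialgebraic over $F_0$ and contains $\eta$. We first find an arc $\gamma$ with $\gamma(\eta)\in O$. We may shrink $O$ so that it imposes $u\ne0$ and $|x-x^0|^\nu\le|u|$, for a suitable $\nu$. As $F_0$ is an elementary subfield of $F$, the set $O$ has $F_0$-points with arbitrarily small $u$-coordinate. The field of Puiseux series in $s$ over $F_0$ is an elementary extension of the field $F_0$. So $O$ has a Puiseux point whose $u$-coordinate is smaller than $s$. Since $O$ is open we may truncate this point, and then replace $s$ by a power of $s$ to get Laurent polynomials. The semialgebraic type of $s$ over $F_0$ is the same in the Puiseux field and in $\mathbb M$. So we have found an arc.

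The pairs $(\eta,O)$ form a directed set under refinement. Choose an arc for each pair, and an ultrafilter containing all final segments. The arcs define a map $\sigma^*$ from $F$ to the ultrapower $\mathbb M^*$ which preserves all open semialgebraic conditions over $F_0$. The element $u^*=\sigma^*(u)$ is infinitesimal over $k'$. Let
\[
V=\{z\in\mathbb M^*:|z|\le|u^*|^{-\nu}\text{ for some }\nu\},\qquad\m=\{z\in\mathbb M^*:|z|\le|u^*|^\nu\text{ for all }\nu\}.
\]
Lemma \ref{lem:lift}(1) gives a model $\LL_1\succ k'$ with $V=\LL_1\oplus\m$. Where $u\neq0$, the conditions $|f|\le|u|^{-\nu}$ and $|Q(\eta)|\le|u|^\nu$ are open, for every polynomial $Q$ over $F_0$. So $\sigma^*$ takes its values in $V$, and its composite $\sigma$ with the projection $V\to\LL_1$ is an $F_0$-algebra morphism. Property (1) is clear.

(2) By (1), the set $W$ contains a polydisc of radius $|u^*|^\nu$ around $\sigma(\eta)$, in $\LL_1$ and hence in $\mathbb M^*$. So $\sigma^*(\eta)\in W$, and one of our arcs satisfies $\gamma(\eta)\in W$.

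(3) By model completeness, $\sigma$ is elementary in the language of fields. In particular $\sigma(x)$ is infinitesimal over $k$, and it suffices to show that $\sigma(f(x))=f(\sigma(x))$ for $f\in\cA_n$. The Taylor polynomials of $f$ at $x^0$ have coefficients in $F_0$, by Lemma \ref{lem:res}. Applying \eqref{eq:taylor} in $\LL$ and in $\LL_1$, we get for every $\nu$ some $C\in k$ with
\[
|\sigma(f(x))-f(\sigma(x))|\le|C|\,|\sigma(x)-x^0|^\nu.
\]
As $x_j-x_j^0\ll1$ for all $j$, the left side is zero by (1).

(4) Let $v$ be the valuation of $\LL_1$ whose ring consists of the elements bounded over $k'$. By \eqref{eq:basis}, every nonzero element of $k'[\sigma(F)]$ has the form $a\,\sigma(f)(1+h)$, where $a\in k'$, $f\in F$, $h\in k'[\sigma(F)]$, and $|h|^\nu\le|\sigma(u)|$ for some $\nu$. The geometric series shows that this ring is dense in its fraction field $G_0$. Moreover, on $G_0$ the valuation $v$ has residue field $k'$ and the same value group as $F^\circ$, which is divisible of rank one.

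Let $G$ be the relative algebraic closure of $G_0$ in $\LL_1$. It is Henselian for $v$ and has the same value group. Its residue field is also $k'$, by Hensel's lemma, since $k'$ is relatively algebraically closed in $\LL_1$. The residue characteristic is zero, so $G$ is the henselization of $G_0$. A valued field of rank one is dense in its henselization, and by (1) the topology of $v$ on $G$ is the one induced by $\LL_1$. So $E$ is the closure of $G$.

It follows that $E$ is a field. It is relatively algebraically closed in $\LL_1$, by continuity of simple roots. Every element of $E$ which is bounded over $k'$ is of the form $a+h$, with $a\in k'$ and $|h|^\nu\le|\sigma(u)|$ for some $\nu$. By Taylor's formula at points of $k'$, the field $E$ is therefore closed under the restricted analytic functions. By (P3) it is a model, and it is tame over $k'$.
\end{proof}

\subsection{End of the proof of (B)}
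The point $\bar\xi$ lies in $E$, so it is tame over $k$. It is generic, being equivalent to $\xi$. By (A) for $(n,m)$, applied to the projection of $Y$, the fibre $Y_{\bar\xi}$ is nonempty. It is a union of $q$ balls whose centres and radius can be chosen in $E$, hence in the dense subring $k'[\sigma(F)]$. So there are a tuple $f$ as in \eqref{eq:basis} and vectors $a_0\ne0,a_1,\dots,a_q$ in $k'^r$ such that
\[
Y_{\bar\xi}=\bigcup_{i=1}^qB\big(a_i\cdot\sigma(f),\,a_0\cdot\sigma(f)\big).
\]
Let $W$ be the $k'$-definable set of triples $(\zeta,g,w)$ such that all $g_j$ are nonzero and
\[
Y_\zeta=\bigcup_{i=1}^qB(a_i\cdot g,\,a_0\cdot g),\qquad|g_{j+1}/g_j|^\nu\le|w|\quad(1\le j<r).
\]
For large $\nu$, the point $\sigma(\xi,f,u)$ is in the interior of $W$, by \eqref{eq:const}. Lemma \ref{lem:arcs}(2) gives an arc with $\gamma(\xi,f,u)\in W$.

For $g=\sigma(f)$, and also for $g=\gamma(f)$, the ratios $g_{j+1}/g_j$ are infinitesimal over $k'$. For $a\in k'^r$, the truth of $|(a-a_i)\cdot g|\le|a_0\cdot g|$ is then decided by the positions and the absolute values of the first nonzero entries of $a-a_i$ and $a_0$. It is the same in both cases. Consequently
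\begin{equation}\label{eq:trace}
a\cdot\sigma(f)\in Y_{\bar\xi}\iff a\cdot\gamma(f)\in Y_{\gamma(\xi)}\qquad\text{for all }a\in k'^r.
\end{equation}

The set $Y^\sharp=\{(\zeta,g,a):a\cdot g\in Y_\zeta\}$ is in $\cS$. We can write $\gamma(\xi,f)=\gamma_{x^0,\omega}(s)$, for some $l$ and some tuple $\omega$ from $F_0$. By the choice of $s$, the right side of \eqref{eq:trace} says that $(x^0,\omega,a)\in J_l(Y^\sharp)$. The set $J_l(Y^\sharp)$ is in $\cS$ by (S4), and its fibre over the tame point $(x^0,\omega)$ contains $a_1$.

We claim that this fibre meets $F_0^r$. If $\p\ne0$, then $x^0$ is not generic and $F(x^0,\omega)\subset F_0$, by Lemma \ref{lem:res}. The claim follows from \eqref{eq:nongen}. If $\p=0$, then $x^0=x$ and $F(x)\subset F_0\subsetneq F$. As $F_0$ is relatively algebraically closed in $F$, we have $F_0=F(x,y')$ for a tuple $y'$ of length $m'<m$. The entries of $\omega$ are values of elementary functions at $(x,y')$, so the claim follows from (B) for $(n,m')$.

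Let $a\in F_0^r$ be a point of this fibre, and write $a\cdot f=\alpha(\xi)$ with $\alpha$ elementary. By Lemma \ref{lem:arcs}(3) and \eqref{eq:trace},
\[
\alpha(\bar\xi)=a\cdot\sigma(f)\in Y_{\bar\xi}.
\]
So the set $\{\zeta:\alpha(\zeta)\in Y_\zeta\}\in\cS_{n,m}$ contains the tame point $\bar\xi$. By (A) it contains $\xi$. Hence $\alpha(\xi)\in Y_\xi\cap F$, which completes the induction.\qed

\end{document}
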